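\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{defn}{Definition}
\newtheorem{lmm}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\title{The continuum random tree of a self-similar fragmentation:
a short proof by way of the largest fragment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haas and Miermont that a conservative
self-similar fragmentation with negative index is encoded by a self-similar
Continuum Random Tree. The only probabilistic estimate is a second moment
bound, at a fixed time, on the largest fragment of the associated homogeneous
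process. It bounds the remaining lifetimes of all fragments at once by a power
of their masses. Compactness, the mass measure and the criterion for density of
the leaves then follow path by path. With one further argument we also recover
the Hausdorff dimension of the set of leaves, under no integrability condition
on the dislocation measure.
\end{abstract}

\bigskip
\noindent{\bf A.M.S. Classification. }60G18, 60J25, 60G09.

\section{Introduction}

In a self-similar fragmentation, a unit mass breaks into pieces which go on
breaking independently of one another, each at a speed proportional to a fixed
power $\alpha$ of its mass. When $\alpha<0$, small pieces break faster and
faster, and the whole mass turns into dust. Haas and Miermont \cite{HM} showed
that the family tree of the pieces, with time as its height, is then a
\emph{Continuum Random Tree} (CRT) in the sense of Aldous \cite{Aldous}. Our
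purpose is to derive their theorem from one elementary inequality. We begin
with the definitions needed to state it. Let $S$ be the set of non-increasing
sequences $\mathbf{s}=(s_1,s_2,\ldots)$ of non-negative numbers with sum at
most $1$, with the product topology.

\begin{defn}
A ranked self-similar fragmentation with index $\alpha$ is a Markov process
$(F(t),t\geq0)$ in $S$, continuous in probability and issued from
$(1,0,\ldots)$, with the following transitions. From the state
$(x_1,x_2,\ldots)$, the state $t$ units of time later is obtained by ranking
all the terms of the sequences $x_iF^{(i)}(x_i^{\alpha}t)$, where
$F^{(1)},F^{(2)},\ldots$ are independent and distributed as $F$.
\end{defn}

The law of $F$ is described by $\alpha$, an erosion coefficient $c\geq0$, and a
dislocation measure $\nu$ on $S$ which gives no mass to $(1,0,\ldots)$ and
satisfies $\int_S(1-s_1)\nu(\dd\mathbf{s})<\infty$; see \cite{B02,Berestycki}.

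An \emph{$\R$-tree} is a complete metric space $(T,d)$ in which any two points
$v,w$ are joined by a unique arc $[[v,w]]$, this arc being isometric to
$[0,d(v,w)]$. Our trees have a root $\varnothing$. The \emph{height} of $v$ is
$\hgt(v)=d(\varnothing,v)$, and its \emph{fringe subtree} is
$T_v=\{w:v\in[[\varnothing,w]]\}$. We call $v$ a \emph{leaf} if $T_v=\{v\}$.
The set of leaves is written $\Lf(T)$, and $T$ is \emph{leaf-dense} if this set
is dense. The tree $x\otimes T$ is $T$ with the distance $xd$. A connected
component of $\{\hgt>t\}$ is viewed as a rooted tree by adding to it its
boundary point at height $t$.

\begin{defn}
A continuum tree is an $\R$-tree $T$ together with a probability measure $\mu$
that has no atom, is carried by $\Lf(T)$, and gives positive mass to $T_v$
whenever $v$ is not a leaf. A CRT is a random continuum tree. It is
$\alpha$-self-similar if, for each $t\geq0$ and conditionally on their ranked
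masses $m_1,m_2,\ldots$, the corresponding components of $\{\hgt>t\}$ are
distributed as $m_1^{-\alpha}\otimes T^{(1)},m_2^{-\alpha}\otimes
T^{(2)},\ldots$, where the $T^{(i)}$ are independent copies of $T$.
\end{defn}

The main result of \cite{HM} is the following.

\begin{thm}[{\cite[Theorem 1]{HM}}]\label{T1}
Let $F$ be a non-constant ranked self-similar fragmentation with $\alpha<0$,
$c=0$ and $\nu(\sum_is_i<1)=0$. There is a compact $\alpha$-self-similar CRT
$(\T_F,\mu_F)$ for which the ranked $\mu_F$-masses of the components of
$\{\hgt>t\}$ form, as $t$ varies, a process with the law of $F$. This tree is
a.s.\ leaf-dense if $\nu(S)=\infty$, and a.s.\ not leaf-dense if
$\nu(S)<\infty$.
\end{thm}

The proof, in Sect.\ \ref{crt}, also shows that self-similarity holds jointly
for the components and their normalized measures.

Let us compare it with the earlier ones. In \cite{HM}, the tree comes from
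Aldous' theorem on consistent, leaf-tight families of finite trees.
Leaf-tightness is checked with the strong fragmentation property and Bertoin's
theorem \cite{B03} that the extinction time is finite. Compactness, which is
used for the assertion on leaves, rests on the exponential tail bound of Haas
\cite{Haas} for that time. Stephenson \cite{St} writes down the metric
directly, and develops an extension theorem to build measures with prescribed
values on fringe subtrees. Rembart and Winkel \cite{RW} and Bertoin, Curien and
Riera \cite{BCR} glue rescaled branches recursively and control the successive
generations; the link with a given fragmentation then goes through its
decomposition along a spine. The last three works cover more general processes
than we do.

Here we need no extinction theorem, stopping time, recursive gluing, or
existence theorem for CRTs or for measures on trees. We start from the
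classical description of $F$ as a time-changed homogeneous fragmentation, which
is also the starting point of \cite{HM}, and observe that a.s., for all
fragments at all times,
\[
\text{remaining lifetime}\ \leq\ K\,(\text{mass})^{b},
\]
where $b$ is any number in $(0,|\alpha|)$ and $K$ is a finite random constant.
Since there are few fragments of large mass, the tree is compact. The mass
measure is then a limit point of empirical measures, and the portmanteau
theorem identifies it.

Three ingredients are borrowed. The formula for the metric is the one of
Stephenson \cite{St}. The use of empirical measures on leaves goes back to
Aldous \cite{Aldous}. The idea of controlling the time-change by the largest
homogeneous fragment is the one behind Bertoin's proof of extinction
\cite{B03}. Our contribution is to keep the mass of the fragment in that bound,
and to deduce the whole theorem from it.

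The same inequality gives half of the next result, proved in Sect.\
\ref{hausdorff}. We write $\dimH$ for Hausdorff dimension.

\begin{thm}\label{T2}
Under the hypotheses of Theorem \ref{T1}, $\dimH\Lf(\T_F)=1/|\alpha|$ a.s.
\end{thm}

This is \cite[Theorem 2]{HM} without the assumption
$\int_S(s_1^{-1}-1)\nu(\dd\mathbf{s})<\infty$. We do not claim the statement as
new: the dimension formula of \cite{BCR} holds under a Cram\'er-type condition
which, as noted there, conservative fragmentations satisfy. As in
\cite{HM,St}, the lower bound comes from a subtree. Ours is a Galton--Watson
tree, a standard device for random fractals \cite{Falconer,MW}, so that a
theorem of Hawkes replaces the energy computations. The results of \cite{HM} on
height functions are not considered here.

\section{The CRT $\T_F$}\label{crt}

From now on the hypotheses of Theorem \ref{T1} are in force, and
$a=|\alpha|$. Since $F$ is not constant, $\nu\neq0$.

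\subsection{Partition-valued fragmentations}

For $B\subset\N=\{1,2,\ldots\}$, let $|B|=\lim_n n^{-1}\#(B\cap\{1,\ldots,n\})$
be its frequency, when the limit exists. Let $(\Pi^0(u),u\geq0)$ be the
homogeneous partition-valued fragmentation with dislocation measure $\nu$ and
no erosion. It is an exchangeable, right-continuous process of partitions of
$\N$, which starts from $\{\N\}$ and becomes finer with time. Write $B_i(u)$
for the block of $\Pi^0(u)$ containing $i$, and $\lambda_i(u)=|B_i(u)|$. We use
the following basic facts from \cite{B01,B02,Berestycki}; see also
\cite[Chapter 3]{Book}.

\medskip
\noindent{\bf (F1) The tagged fragment.} A.s., all the frequencies
$\lambda_i(u)$ exist. Each $-\log\lambda_i$ is a subordinator without drift or
killing, whose L\'evy measure has total mass $\nu(S)$ and whose Laplace
exponent is $\Phi(q)=\int_S(1-\sum_ks_k^{q+1})\nu(\dd\mathbf{s})$. For fixed
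$u$, $\lambda_1(u)$ is a size-biased pick from the frequencies of $\Pi^0(u)$,
so that
\begin{equation}\label{moments}
\sum_{B\in\Pi^0(u)}|B|=1\quad\text{a.s.},\qquad
E\Big[\sum_{B\in\Pi^0(u)}|B|^2\Big]=E[\lambda_1(u)]=e^{-u\Phi(1)} .
\end{equation}

\noindent{\bf (F2) The time-change.} Set
\[
h_i(u)=\int_0^u\lambda_i(r)^a\,\dd r\quad(0\leq u\leq\infty),\qquad
D_i=h_i(\infty).
\]
Let $\Pi(t)$ be the partition in which the block of $i$ is $B_i(u)$ if
$t=h_i(u)$ with $u<\infty$, and is $\{i\}$ if $t\geq D_i$. Then $\Pi$ is
exchangeable, and its ranked frequencies form a process with the law of $F$.

\medskip
\noindent{\bf (F3) The fragmentation property.} Fix $t\geq0$. For each
non-singleton block $B$ of $\Pi(t)$, restrict $(\Pi(t+|B|^as),s\geq0)$ to $B$,
and relabel $B$ by $\N$ in increasing order. Given $(\Pi(r),r\leq t)$, the
resulting processes are independent copies of $\Pi$. The same holds for
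$\Pi^0$, with $0$ in place of $a$.

\medskip
By (F1), $\lambda_i$ is positive, non-increasing and right-continuous. It is
strictly decreasing if $\nu(S)=\infty$, and equal to $1$ near time $0$
otherwise. In particular $h_i$ is continuous, strictly increasing and
$1$-Lipschitz. If $j\in B_i(u)$, then $\lambda_j=\lambda_i$ and $h_j=h_i$ on
$[0,u]$.

For $i,j\in\N$, let $D_{ij}$ be the infimum of the times $t$ at which no
non-singleton block of $\Pi(t)$ contains both $i$ and $j$. Then $D_{ii}=D_i$,
$D_{ij}=D_{ji}\leq D_i$ and $D_{ij}\geq D_{ik}\wedge D_{kj}$. By
right-continuity of $\Pi^0$, for $u<\infty$,
\begin{equation}\label{sep}
D_{ij}>h_i(u)\iff j\in B_i(u).
\end{equation}

\subsection{Masses and lifetimes}

Let $\Lambda(u)=\sup_i\lambda_i(u)$, a non-increasing function of $u$.

\begin{lmm}\label{key}
Let $0<b<a$. A.s., $K=\int_0^\infty\Lambda(r)^{a-b}\dd r$ is finite,
$\Lambda(u)\to0$ as $u\to\infty$, and
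\begin{equation}\label{life}
D_i-h_i(u)\leq K\lambda_i(u)^b\qquad\text{for all }i\in\N,\ u\geq0 .
\end{equation}
\end{lmm}

\begin{proof}
Put $q=(a-b)\wedge2$. Since $\Lambda\leq1$, Jensen's inequality and
(\ref{moments}) give
\[
E[\Lambda(r)^{a-b}]\leq E[\Lambda(r)^2]^{q/2}\leq e^{-rq\Phi(1)/2}.
\]
As $\Phi(1)>0$, we get $E[K]<\infty$, and hence $\Lambda(u)\to0$ by
monotonicity. To obtain (\ref{life}), integrate the inequality
$\lambda_i(r)^a\leq\lambda_i(u)^b\Lambda(r)^{a-b}$ over $r\geq u$.
\end{proof}

Fix $b\in(0,a)$, for instance $b=a/2$. The next three lemmas are deterministic.
They hold on the almost sure event where the path properties above are
satisfied, $K<\infty$, and the frequencies of $\Pi^0(n)$ sum to $1$ for every
integer $n$.

\subsection{Building the CRT}

Let $X=\{(i,t):i\in\N,\ 0\leq t\leq D_i\}$. For $v=(i,s)$ and $w=(j,t)$, set
\[
g(v,w)=s\wedge t\wedge D_{ij},\qquad d(v,w)=s+t-2g(v,w).
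\]
The properties of $(D_{ij})$ give
\begin{equation}\label{ultra}
g(v,w)\geq g(v,z)\wedge g(z,w),\qquad v,w,z\in X .
\end{equation}
Adding $g(z,z)\geq g(v,z)\vee g(z,w)$ to (\ref{ultra}) yields the triangle
inequality for $d$. Identify points at distance $0$, and let $\T$ be the
completion of $X$. Its root $\varnothing$ is the common class of the points
$(i,0)$. We have
\[
g(v,w)=\tfrac12\big(\hgt(v)+\hgt(w)-d(v,w)\big),
\]
so $g$ extends continuously to $\T$, where it still satisfies (\ref{ultra}).
The space $\T$ is connected, being the closure of a union of segments issued
from $\varnothing$.

A complete connected metric space in which this function $g$ satisfies
(\ref{ultra}), that is, which is $0$-hyperbolic, is an $\R$-tree
\cite[Theorem 3.40]{Evans}. In an $\R$-tree, $g(v,w)$ is the minimal height on
$[[v,w]]$, and $w$ is in the fringe subtree of $v$ exactly when
$g(v,w)=\hgt(v)$.

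We parametrize the $i$-th segment by homogeneous time:
\[
x_i(u)=(i,h_i(u))\quad(0\leq u\leq\infty),\qquad L_i=x_i(\infty).
\]
By (\ref{sep}), $x_j(u)=x_i(u)$ whenever $j\in B_i(u)$.

\begin{lmm}\label{compact}
The tree $\T$ is compact.
\end{lmm}

\begin{proof}
Let $0<\eps<1$, and consider the points $x_i(k\eps)$ with $i\in\N$, $k\geq0$ an
integer, and $\lambda_i(k\eps)>\eps$. They are finite in number: there are at
most $1/\eps$ of them for each $k$, and none once $\Lambda(k\eps)\leq\eps$.

Given $i$ and $u\in[0,\infty]$, let $k$ be the largest integer such that
$k\eps\leq u$ and $\lambda_i(k\eps)>\eps$. Either $u<(k+1)\eps$ or
$\lambda_i((k+1)\eps)\leq\eps$. In both cases, using (\ref{life}) in the
second,
\[
d(x_i(k\eps),x_i(u))=h_i(u)-h_i(k\eps)\leq\eps+K\eps^b .
\]
So $X$ is totally bounded, and its completion is compact.
\end{proof}

Next we match subtrees with blocks. For $u<\infty$, define the open set
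\[
C_i(u)=\{w\in\T:g(L_i,w)>h_i(u)\}.
\]
By continuity of $g$, the closure of $C_i(u')$ is contained in $C_i(u)$
whenever $u'>u$.

\begin{lmm}\label{comp}
{\rm(i)} The components of $\{\hgt>t\}$ are the sets $C_i(u)$ with $h_i(u)=t$.

{\rm(ii)} One has $L_j\in C_i(u)$ if and only if $j\in B_i(u)$. The sets
$C_i(u)$ and $C_j(u)$ are equal if $j\in B_i(u)$, and disjoint otherwise.

{\rm(iii)} The diameter of $C_i(u)$ is at most $2K\lambda_i(u)^b$.
\end{lmm}

\begin{proof}
By (\ref{ultra}), the relation $g(v,w)>t$ is an equivalence relation on
$\{\hgt>t\}$. Its classes are open, and two equivalent points are joined by an
arc inside $\{\hgt>t\}$. The classes are therefore the components. By density,
each class contains a point $(i,s)$ of $X$. It then contains $L_i$, because
$g((i,s),L_i)=s>t$. This proves (i).

The first claim of (ii) is (\ref{sep}), since $g(L_i,L_j)=D_{ij}$. If
$j\in B_i(u)$, then $C_i(u)$ and $C_j(u)$ are components at the same level
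sharing the point $L_j$, so they are equal. If the open sets $C_i(u)$ and
$C_j(u)$ meet, they share a point $(k,s)$ of $X$, hence also $L_k$, and then
$B_i(u)=B_k(u)=B_j(u)$.

Finally, the points of $X$ in $C_i(u)$ are the $(j,s)$ with $j\in B_i(u)$ and
$h_j(u)<s\leq D_j$. They are dense in $C_i(u)$, and by (\ref{life}) they lie
within distance $K\lambda_i(u)^b$ of $x_j(u)=x_i(u)$.
\end{proof}

\begin{lmm}\label{mass}
The measures $\mu_n=n^{-1}\sum_{j\leq n}\delta_{L_j}$ converge weakly to a
probability measure $\mu$ such that
\begin{equation}\label{muC}
\mu(C_i(u))=\lambda_i(u)\qquad\text{for all }i\in\N,\ u\geq0 .
\end{equation}
The pair $(\T,\mu)$ is a continuum tree, and every $L_i$ is a leaf.
\end{lmm}

\begin{proof}
By compactness, $(\mu_n)$ has weak limit points; let $\mu$ be one of them.
Lemma \ref{comp}(ii) gives $\mu_n(C_i(u))\to\lambda_i(u)$. So, for $u'>u$, the
portmanteau theorem yields
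\[
\lambda_i(u')\leq\mu\big(\overline{C_i(u')}\big)\leq\mu(C_i(u))\leq\lambda_i(u).
\]
Letting $u'\downarrow u$ proves (\ref{muC}).

For an integer $n$, the distinct sets among the $C_i(n)$, $i\in\N$, are
disjoint, their masses $|B|$, $B\in\Pi^0(n)$, sum to $1$, and their diameters
are at most $2K\Lambda(n)^b$. For continuous $f$, it follows that
\[
\int f\,\dd\mu=\lim_{n\to\infty}\sum_{B\in\Pi^0(n)}|B|\,f(L_{\min B}).
\]
The limit point is thus unique, and $\mu_n\to\mu$.

If $v$ is not a leaf, $\T_v$ contains a component of $\{\hgt>\hgt(v)\}$, so
$\mu(\T_v)>0$ by Lemma \ref{comp}(i) and (\ref{muC}). On the other hand, the
set $G=\bigcap_n\bigcup_iC_i(n)$ has mass $1$ and contains every $L_i$. If
$v\in C_i(n)$, then $\T_v\subset C_i(n)$. Hence, for $v\in G$,
\[
\mu(\T_v)\leq\inf_n\Lambda(n)=0 .
\]
Every point of $G$ is therefore a leaf, and none is an atom.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
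We take $(\T_F,\mu_F)=(\T,\mu)$.

\smallskip
\noindent\emph{Measurability.} Let $\mathcal R(n)$ be the subtree spanned by
$\varnothing,L_1,\ldots,L_n$. For the Gromov--Hausdorff--Prokhorov distance
(see \cite[Sect.\ 2.2]{St}), $(\mathcal R(n),\mu_n)$ is a continuous function
of $(D_{ij})_{i,j\leq n}$, and it converges to $(\T,\mu)$ by Lemmas
\ref{compact} and \ref{mass}. So $(\T,\mu)$ is a measurable function of $\Pi$,
and it is a compact CRT. By exchangeability and $\mu_n\to\mu$, the subtree
spanned by the root and $k$ independent $\mu$-samples has the law of
$\mathcal R(k)$. Our tree thus has the same marginals as that of \cite{HM}.

\smallskip
\noindent\emph{The masses.} By Lemma \ref{comp} and (\ref{muC}), the map
$C\mapsto\{j:L_j\in C\}$ is a bijection from the components of $\{\hgt>t\}$ to
the non-singleton blocks of $\Pi(t)$, and it turns masses into frequencies.
This holds for all $t$ simultaneously. By (F2), the process of ranked masses
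has the law of $F$.

\smallskip
\noindent\emph{Self-similarity.} Fix $t$. Let $C$ be a component of
$\{\hgt>t\}$ and $B=\{i_1<i_2<\ldots\}$ its block. Let $(\T^B,\mu^B)$ be the
tree built from the copy of $\Pi$ that (F3) attaches to $B$. The separation
times of this copy are $|B|^{-a}(D_{i_ki_l}-t)$. Consequently, the map
\[
(k,s)\longmapsto(i_k,\ t+|B|^as)
\]
multiplies distances by $|B|^a$ and has a dense image in $\overline C$. It
extends to a root-preserving isometry from $|B|^a\otimes\T^B$ onto
$\overline C$. This isometry sends the $k$-th empirical measure of $\T^B$ to
$\mu_{i_k}(\,\cdot\,|\,C)$. The latter converges weakly to
$\mu(\,\cdot\,|\,C)$, because $C$ is open and $\mu_n(C)\to\mu(C)$. So the
isometry sends $\mu^B$ to $\mu(\,\cdot\,|\,C)$.

By (F3), given $\Pi(t)$, the trees $(\T^B,\mu^B)$ are independent copies of
$(\T,\mu)$. The masses $\mu(C)=|B|$ and their ranking (with ties broken by
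least elements) are functions of $\Pi(t)$. Self-similarity follows.

\smallskip
\noindent\emph{Density of the leaves.} Suppose $\nu(S)=\infty$, and let
$i\in\N$ and $u<u'<\infty$. Since $\lambda_i$ is strictly decreasing, there is
some $j\in B_i(u)\setminus B_i(u')$. The blocks $B_j(u')$ and $B_i(u')$ are
disjoint subsets of $B_i(u)$, so
$\lambda_j(u')\leq\lambda_i(u)-\lambda_i(u')$. By (\ref{life}),
\[
d(x_i(u),L_j)=D_j-h_j(u)\leq(u'-u)+K\big(\lambda_i(u)-\lambda_i(u')\big)^b,
\]
and the right-hand side tends to $0$ as $u'\downarrow u$. Thus each $x_i(u)$ is
a limit of leaves, and these points are dense in $\T$.

Suppose $\nu(S)<\infty$. Then $\lambda_1=1$ on some interval $[0,\sigma)$ with
$\sigma>0$. All blocks have positive frequency, so $B_1(u)=\N$ for $u<\sigma$,
and $D_{1j}\geq\sigma$ for every $j$. This gives
$g(v,L_1)\geq\hgt(v)\wedge\sigma$ on $X$, hence on $\T$. Every $v$ with
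$\hgt(v)<\sigma$ is therefore a strict ancestor of $L_1$, and the root is not a
limit of leaves.
\end{proof}

\section{Hausdorff dimension of $\T_F$}\label{hausdorff}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{T2}: upper bound]
For $0<\eps<1$, let $u_i=\inf\{u:\lambda_i(u)\leq\eps\}$. This time is finite
and $\lambda_i(u_i)\leq\eps$. If $j\in B_i(u_i)$, then $u_j=u_i$ and
$C_j(u_j)=C_i(u_i)$. So the distinct blocks $B_i(u_i)$ are disjoint, and their
frequencies have sum at most $1$.

The corresponding sets $C_i(u_i)$ cover $\Lf(\T)$. Indeed, if $v$ is a leaf,
the component of $\{\hgt>t\}$ containing $v$ decreases to $\T_v=\{v\}$ as
$t\uparrow\hgt(v)$. Since $\mu$ has no atom, one of these components, say
$C_i(u)$, has mass at most $\eps$. Then $u\geq u_i$ and $v\in C_i(u_i)$.

By Lemma \ref{comp}(iii), the sets of this covering have diameters at most
$2K\eps^b$, and the $(1/b)$-th powers of these diameters have sum at most
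$(2K)^{1/b}$. Letting $\eps\downarrow0$ gives $\dimH\Lf(\T)\leq1/b$ a.s. Now
let $b\uparrow a$ along a sequence.
\end{proof}

\subsection{Lower bound}

Let $N(u,r)$ be the number of blocks of $\Pi^0(u)$ with frequency at least $r$.
Note that $N(u,r)\leq1/r$.

\begin{lmm}\label{many}
For every $p\in(0,1)$, there exist $u>0$ and $r\in(0,1)$ such that
$E[N(u,r)]>r^{-p}$.
\end{lmm}

\begin{proof}
Otherwise, for $p<q<1$ and every $u>0$, (\ref{moments}) would give
\[
E[\Lambda(u)^{q-1}]\leq E\Big[\sum_{B\in\Pi^0(u)}|B|^q\Big]
=\int_0^1qr^{q-1}E[N(u,r)]\,\dd r\leq\frac{q}{q-p}.
\]
This is impossible, since $\Lambda(u)^{q-1}\uparrow\infty$ a.s.\ as
$u\to\infty$.
\end{proof}

We use the following theorem of Hawkes \cite{Hawkes} (see also \cite{Lyons}).
Consider a Galton--Watson tree with bounded offspring numbers of mean $m>1$,
and let $0<\delta<1$. Put two infinite lines of descent at distance $\delta^n$
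if they first differ at generation $n$. Then, a.s.\ on the event of survival,
the set of infinite lines of descent has Hausdorff dimension
$\log m/\log(1/\delta)$.

\begin{proof}[Proof of Theorem \ref{T2}: lower bound]
Fix $p\in(0,1)$, take $u,r$ from Lemma \ref{many}, and set $m=E[N(u,r)]$. Fix
an integer $k\geq0$ and write $t_n=(k+n)u$. Call \emph{children} of a block $A$
of $\Pi^0(t_n)$ the blocks $A'\subset A$ of $\Pi^0(t_{n+1})$ with
$|A'|\geq r|A|$. Relabeling $A$ by $\N$ turns the frequency $|A'|$ into
$|A'|/|A|$. So by (F3), given $\Pi^0(t_0)$, the blocks of this partition start
independent Galton--Watson trees with the offspring law of $N(u,r)$. Each of
them survives with the same probability $\theta>0$, which does not depend on
$k$.

Consider one of these trees, with ancestor $A_0$, and an infinite line of
descent $\beta=(A_0,A_1,\ldots)$. Write $C(A_n)=C_i(t_n)$ for $i\in A_n$. The
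closure of $C(A_{n+1})$ is contained in $C(A_n)$, and the diameters of these
sets tend to $0$, so they have exactly one common point $\pi(\beta)$. Its
fringe subtree lies in every $C(A_n)$ and hence has mass $0$. Thus $\pi(\beta)$
is a leaf.

Let $\beta'$ be another line from $A_0$, which first differs from $\beta$ at
generation $n$, and pick $i\in A_{n+1}$. Then $\pi(\beta)\in C_i(t_{n+1})$,
while $\pi(\beta')\notin C_i(t_n)$ by Lemma \ref{comp}(ii). Since
$g(L_i,\cdot)$ is $1$-Lipschitz,
\[
d(\pi(\beta),\pi(\beta'))\geq h_i(t_{n+1})-h_i(t_n)\geq u|A_{n+1}|^a
\geq u|A_0|^a\,r^{a(n+1)} .
\]
So $\pi$ is injective, and its inverse is Lipschitz when $\delta=r^a$. By
Hawkes' theorem, a.s.\ on the event that one of the trees survives,
\[
\dimH\Lf(\T)\geq\frac{\log m}{a\log(1/r)}>\frac pa .
\]
There are at least $1/\Lambda(ku)$ trees, so they all die out with probability
at most $E[(1-\theta)^{1/\Lambda(ku)}]$, which tends to $0$ as $k\to\infty$.
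Hence $\dimH\Lf(\T)\geq p/a$ a.s., and we conclude by letting $p\uparrow1$
along a sequence.
\end{proof}

\end{document}
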